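\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\P{\mathbb{P}}
\def\B{\mathbb{B}}
\def\LL{\mathbb{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cA{\mathcal{A}}
\def\cN{\mathcal{N}}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\del{\partial}
\def\delb{\overline{\partial}}
\def\ddb{i\partial\overline{\partial}}
\def\chio{\chi^{orb}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
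\newtheorem{dfn}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title[Extremal metrics by an energy estimate]{Extremal K\"ahler metrics on blow-ups of parabolic ruled surfaces by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tipler's theorem that certain iterated blow-ups of unstable parabolic ruled surfaces carry extremal K\"ahler metrics of non-constant scalar curvature. The K\"ahler classes are the same as in the original proof. The gluing theory of Arezzo, Pacard and Singer is replaced by a direct energy estimate, which comes from Hardy's inequality and hole filling.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns extremal K\"ahler metrics on non-minimal ruled surfaces. A K\"ahler metric is extremal in the sense of Calabi \cite{cal} if it is critical in its class for the $L^2$ norm of the scalar curvature. Equivalently, the gradient of its scalar curvature is holomorphic.

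On a geometrically ruled surface, the existence of such metrics reflects the stability of the underlying bundle. Polystable bundles give metrics of constant scalar curvature, while T\o{}nnesen-Friedman \cite{tf} found extremal metrics of non-constant scalar curvature on $\P(\cO\oplus L)$ when $\deg L>0$. Rollin and Singer \cite{rs,rs2} carried the first construction over to parabolic ruled surfaces, and Tipler \cite{tip} did the same for the second. Our purpose is to simplify the proof of Tipler's result.

Let $L$ be a holomorphic line bundle on a compact Riemann surface $\Sigma$, and let $\check M=\P(\cO\oplus L)$. Its zero and infinity sections satisfy $S_0^2=\deg L=-S_\infty^2$.

\begin{dfn}
A \emph{parabolic structure $\cP$ on $S_\infty$} consists of finitely many points $B_j\in S_\infty$, lying over distinct points $A_j\in\Sigma$, and of weights $p_j/q_j\in(0,1)$ written in lowest terms. We set
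$$
\chio=\chi(\Sigma)-\sum_j\Big(1-\frac1{q_j}\Big),\qquad d=\deg L+\sum_j\frac{p_j}{q_j}.
$$
\end{dfn}

Such a structure encodes an iterated blow-up $Bl(\check M,\cP)$, see \cite{rs,tip}. One blows up $B_j$, and then successive nodes of the fibre over $A_j$, until this fibre is a chain of rational curves with self-intersections
$$
-e_1,\ \dots,\ -e_k,\ -1,\ -e'_l,\ \dots,\ -e'_1 .
$$
The first curve is the proper transform of the original fibre. The integers $e_i,e_i'\ge2$ are given by the continued fractions
$$
\frac{q_j}{p_j}=e_1-\frac{1}{e_2-\cdots},\qquad
\frac{q_j}{q_j-p_j}=e'_1-\frac{1}{e'_2-\cdots}.
$$
We write $Z_j$ for the $(-1)$-curve of the chain, which is the exceptional divisor of the last blow-up. All the other curves of all the chains are denoted by $E_i$.

\begin{theointro}[Tipler]\label{A}
Let $r\ge1$ and $q_j\ge3$ be integers with $\gcd(q_j,r)=1$. Define $0<p_j<q_j$ by $p_j\equiv-r \pmod{q_j}$, and put $n_j=(p_j+r)/q_j$. Let
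$$
L=\mathcal K_\Sigma^r\otimes\bigotimes_j[A_j]^{r-n_j},
$$
and let $\cP$ be the parabolic structure on $S_\infty$ with weight $p_j/q_j$ over $A_j$. If $\chio<0$, then $Bl(\check M,\cP)$ has an extremal K\"ahler metric of non-constant scalar curvature which is not small on every exceptional divisor.

More precisely, for any numbers $a_i>0$ there is a family of such metrics, indexed by small $\ep>0$, for which $E_i$ has area $\ep^2a_i$ and the area of each $Z_j$ tends to a positive limit as $\ep\to0$.
\end{theointro}

The special form of $L$ plays no role in our proof, which gives the following.

\begin{theointro}\label{B}
Let $L$ be any line bundle, and let $\cP$ be a parabolic structure on $S_\infty$ with $\chio<0$ and $d>0$. Let $0<a<b$ satisfy
\begin{equation}\label{range}
\Big(a+b-\frac{\chio}{2d}(b-a)\Big)\big(\sqrt b-\sqrt a\big)^2<a^2+4ab+b^2,
\end{equation}
and let $a_i>0$. For all small $\ep>0$, the surface $Bl(\check M,\cP)$ has an extremal K\"ahler metric of non-constant scalar curvature whose class $[\om]$ satisfies
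$$
[\om]\cdot E_i=\ep^2a_i,\qquad
[\om]\cdot Z_j=\frac{2\pi(b-a)}{q_j}+O(\ep^2),\qquad
[\om]\cdot S_0=2\pi db+O(\ep^2).
$$
\end{theointro}

\begin{rmk}
Inequality \eqref{range} holds when $b/a$ is close to $1$. It is exactly the condition for the positivity of T\o{}nnesen-Friedman's momentum profile. So, up to scale, Theorem~\ref{B} covers all the classes constructed in the proof of Theorem~\ref{A} in \cite{tip}.
\end{rmk}

\subsection{Example}
Take $\check M=\T^2\times\C\P^1$ and one point of weight $1/3$. Then $\chio=-2/3$ and $d=1/3$. The special fibre is the chain $-3,-1,-2,-2$, and Theorem~\ref{B} gives extremal metrics for which only the second curve of the chain is large.

\subsection{Strategy}
The geometric outline is that of \cite{rs,tip}. Contracting the $E_i$ gives an orbifold with an explicit extremal metric, and its singularities are resolved by gluing in scalar-flat ALE metrics. The difficulty is to correct the glued metric to an extremal one. For this step \cite{tip} refers to the analysis of Arezzo, Pacard and Singer \cite{ap,aps}, which solves nonlinear boundary problems on the pieces and matches their Cauchy data; see also \cite{alm}. Sz\'ekelyhidi \cite{sz,szbook} and Biquard and Rollin \cite{br} simplified this type of construction by working on the whole glued manifold. Their arguments still rest on the theory of the linearized operator in weighted spaces on the non-compact models. Boucksom, Jonsson and Trusiani \cite{bjt} avoid gluing by proving that coercivity of the Mabuchi energy passes to the resolution. This uses pluripotential theory on singular spaces, and it produces metrics through the existence theorem of Chen--Cheng and He \cite{cc,he}.

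We carry out the correction in full, by elementary means. The linearized operator is associated with the energy $\int|\delb\nabla^{1,0}f|^2$, and three observations suffice.
\begin{enumerate}
\item This energy uniformly controls $\int\rho^{-2}|df|^2$, where $\rho$ is the local length scale. The reason is Hardy's inequality for $\delb$ on $\C^2$, together with Hartogs' theorem.
\item In complex dimension two both integrals are scale invariant. Hole filling therefore shows that the energy in a ball of radius $r$ decays like $r^{2\delta}$, for some $\delta>0$.
\item Any $\delta>0$, however small, is enough to correct the metric obtained by a plain cut-off.
\end{enumerate}
No equation is solved on a non-compact space. There are no indicial roots, deficiency spaces or Green's functions, and the approximate metric needs no refinement. Apart from textbook facts, the only result we quote is the existence of the explicit ALE models (Proposition~\ref{ale}), which every gluing proof uses.

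Several ingredients are borrowed. The cut-off metric and the final contraction argument follow \cite{sz,br}, where uniform weighted estimates are also found, and the division into three regions in Lemma~\ref{hardy} is standard. Hole filling is due to Widman \cite{wid}. Donaldson \cite{don} used $L^2$ estimates to simplify the Kummer construction. The contribution of this paper is the derivation of the uniform estimate from (1) and (2).

\subsection{Plan of the paper}
Section~\ref{secglue} proves the resolution theorem for extremal orbifold surfaces. Section~\ref{secorb} constructs the orbifolds and proves Theorems~\ref{A} and~\ref{B}. Section~\ref{secapp} gives an application to unstable parabolic structures.

\section{Resolution of Hirzebruch--Jung singularities}\label{secglue}

For a K\"ahler form $\om=ig_{j\bar k}dz^j\wedge d\bar z^k$ and real functions $f,u$, we write
$$
s(\om)=g^{j\bar k}R_{j\bar k},\quad
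\nabla^{1,0}f=g^{j\bar k}f_{\bar k}\del_j,\quad
\cD f=\delb\nabla^{1,0}f,\quad
\langle du,df\rangle=\Rea\, g^{j\bar k}u_jf_{\bar k}.
$$
Thus $\om$ is extremal when $\cD s(\om)=0$. The real part $\LL$ of $\cD^*\cD$ is a self-adjoint elliptic operator of order four, with $\int u\,\LL f=\Rea\int\langle\cD f,\cD u\rangle$. The standard formula for the variation of the scalar curvature \cite[Chapter 4]{szbook} reads
\begin{equation}\label{lin}
s(\om+\ddb f)=s(\om)-\LL f+\langle ds(\om),df\rangle+Q(f),
\end{equation}
where $Q$ vanishes to second order at $f=0$.

The goal of this section is the following form of the resolution theorem of \cite{tip}.

\begin{theo}\label{glue}
Let $(M,\om)$ be a compact connected extremal K\"ahler orbifold surface with isolated cyclic quotient singularities. Let $\pi:X\to M$ be its minimal resolution, with exceptional curves $E_i$. Given $a_i>0$, let $\Xi$ be the linear combination of the classes $PD[E_i]$ such that $\Xi\cdot E_i=a_i$ for all $i$. For all small $\ep>0$, the class $\pi^*[\om]+\ep^2\Xi$ contains an extremal metric. Its scalar curvature is non-constant if $s(\om)$ is non-constant.
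\end{theo}

The class $\Xi$ is well defined because the matrix $(E_i\cdot E_j)$ is negative definite.

\subsection{Local model}
Let $\Gamma\subset U(2)$ be a finite cyclic group of diagonal matrices acting freely on $\C^2\setminus\{0\}$. The minimal resolution $Y$ of $\C^2/\Gamma$ is toric and retracts onto a chain of rational curves. We denote by $w$ the coordinates of $\C^2$.

\begin{prop}[Joyce, Calderbank--Singer]\label{ale}
For any positive areas prescribed on the exceptional curves, $Y$ has a $\T^2$-invariant scalar-flat K\"ahler metric $\eta$ with these areas such that, for large $|w|$,
$$
\eta=\ddb\big(|w|^2+\psi\big),\qquad |\nabla^k\psi|\le C_k|w|^{-k}\quad(k\ge1),
$$
where $\psi$ is $\T^2$-invariant.
\end{prop}

These metrics are constructed in \cite{joy,cs}, and \cite[Theorem 1.1]{as} realizes every choice of areas. The bound on $\psi$ is a weak form of the expansion $\psi=c\log|w|+O(|w|^{-1})$, for which see \cite[Section 6]{rs2} and \cite[Lemma 7.2]{ap}.

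\subsection{The glued metric}
Fix a maximal torus $T$ in the group of Hamiltonian isometries of $M$. ``Invariant'' will mean $T$-invariant. Let $\cH$ be the space of Hamiltonians of the elements of the Lie algebra of $T$, constants included, and fix a norm $|\cdot|$ on it. For $h\in\cH$, the field $\xi_h=\nabla^{1,0}h$ is holomorphic. Conversely, if $f$ is real and invariant with $\cD f=0$, then its Hamiltonian field is Killing and commutes with $T$, so $f\in\cH$ by maximality. In particular $s_0:=s(\om)$ belongs to $\cH$.

The torus $T$ fixes each singular point. In a uniformizing chart, its lifts and the local group $\Gamma$ form a compact abelian group. By Cartan's linearization theorem, there are coordinates $z$ in which this group acts by diagonal unitary matrices and
$$
\om=\ddb\big(|z|^2+\varphi\big),\qquad \varphi=O(|z|^3),
$$
with $\varphi$ invariant under it. After scaling $\om$, we may assume that the balls $|z|\le2$ lie in these charts and are disjoint. Let $\Om_r\subset X$ be the preimage of $\{|z|<r\}$. Everything said about $\Om_r$ applies to each singular point separately. Let $U$ be the complement in $X$ of all the $\Om_1$.

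The substitution $z=\ep w$ identifies $\Om_2$ with an open subset of $Y$. Take $\eta$ with areas $a_i$, and put $r_\ep=\ep^{2/3}$. Fix a smooth function $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define $\om_\ep$ to be $\ep^2\eta$ on $\Om_{r_\ep}$, to be $\om$ outside the $\Om_{2r_\ep}$, and to be
\begin{equation}\label{cutoff}
\ddb\Big(|z|^2+\big(1-\beta(|z|/r_\ep)\big)\varphi+\beta(|z|/r_\ep)\,\ep^2\big(\psi(z/\ep)-c_\ep\big)\Big)
\end{equation}
in between. Here $c_\ep$ is any value taken by $\psi$ on the sphere $|w|=r_\ep/\ep$. Since $r_\ep^3=\ep^2$, the $k$-th derivatives of the last two terms in \eqref{cutoff} are $O(\ep^2r_\ep^{-k})$ for every $k\ge0$. So for small $\ep$, the form $\om_\ep$ is an invariant K\"ahler metric on $X$. The class $[\om_\ep]-\pi^*[\om]$ is supported in the $\Om_1$, hence is a combination of the $PD[E_i]$. Evaluating it on the $E_i$ gives
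$$
[\om_\ep]=\pi^*[\om]+\ep^2\Xi .
$$

From now on $\ep$ is small, all operators and integrals on $X$ refer to $\om_\ep$, and constants are independent of $\ep$. Set
$$
\rho=\max(\ep,|z|)\ \text{ on }\Om_1,\qquad \rho=1\ \text{ on }U .
$$
On $\{\ep\le|z|\le2\}$, the metric $\om_\ep$ is uniformly equivalent to the Euclidean one. Moreover, it has bounded geometry at scale $\rho$. By this we mean that each $x\in X$ is the centre of a holomorphic chart $\B_x$, identified with the unit ball, on which $\rho$ is comparable to $\rho(x)$ and the coefficients of $\rho(x)^{-2}\om_\ep$ and of its inverse are uniformly bounded in every $C^k$. To obtain these charts, use fixed charts on a compact part of $Y$, fixed charts on $U$, and Euclidean balls of radius a small multiple of $|z|$ in between.

Each $\xi_h$ lifts to $X$. It is linear in $z$, so its coefficients in the charts $\B_x$ are bounded by $C_k|h|$ in $C^k$. Since $\Om_1$ is simply connected, the restriction of $h$ to the complement of the $\Om_{2r_\ep}$ extends to a real invariant function $\tilde h$ on $X$ with $\nabla^{1,0}\tilde h=\xi_h$. By integration, $\tilde h$ is also bounded by $C_k|h|$ in $C^k(\B_x)$.

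Fix $\alpha\in(0,1)$. For a number $\delta\in(0,1)$ to be chosen below, put
$$
\|f\|=\sup_x\rho(x)^{-\delta}\|df\|_{C^{3,\alpha}(\B_x)},\qquad
\|\phi\|_k=\sup_x\rho(x)^{4-\delta}\|\phi\|_{C^{k,\alpha}(\B_x)},
$$
where the H\"older norms are computed in the coordinates of $\B_x$. Replacing the $\B_x$ by the concentric balls of half the radius changes these norms by a bounded factor.

The error $\cE=s(\om_\ep)-\tilde s_0$ vanishes outside the $\Om_{2r_\ep}$. It is $O(1)$ on $\Om_{r_\ep}$, where $s(\om_\ep)=0$, and $O(\ep^2r_\ep^{-4})$ in between, by \eqref{cutoff}. The same bounds hold for its derivatives in the charts. Therefore
\begin{equation}\label{error}
\|\cE\|_1\le C\ep^2r_\ep^{-\delta}=C\ep^{2-2\delta/3}.
\end{equation}

\subsection{The linear estimate}
We call a real invariant function $f$ on $X$ \emph{normalized} if $\int_Ufh=0$ for all $h\in\cH$. Subtracting a suitable $\tilde h$ normalizes any invariant function. An invariant function that vanishes on $U$ is already normalized.

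\begin{lemma}\label{hardy}
Every normalized $f\in C^2(X)$ satisfies
$$
\int_X\rho^{-2}|df|^2\le C\int_X|\cD f|^2 .
$$
\end{lemma}

\begin{proof}
Otherwise there are $\ep_n\to0$ and normalized functions $f_n$ such that the fields $V_n=\nabla^{1,0}f_n$ satisfy
$$
\int_X\rho^{-2}|V_n|^2=1,\qquad \int_X|\delb V_n|^2\to0 .
$$
We show that, along a subsequence, the first integral tends to zero on each of three regions that cover $X$.

\emph{Outside the $\Om_{1/2}$.} The $f_n$ have mean zero on $U$. By Poincar\'e's inequality and the interior estimate for $\delb$, they are bounded in $W^{2,2}_{loc}$ on the regular part of $M$. By Rellich's theorem, a subsequence converges in $W^{1,2}_{loc}$ to an invariant function $f$ for which $\nabla^{1,0}f$ is holomorphic. By Hartogs' theorem this field, and hence $f$, extends smoothly across the singular points. Thus $f\in\cH$. As $f$ is normalized, it vanishes on $U$, and so everywhere.

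\emph{On $\Om_{2\ep_n}$.} Both integrals are unchanged when lengths and $\rho$ are multiplied by the same constant. So, by the same compactness, a subsequence of the fields $\nabla_\eta^{1,0}f_n$ converges in $L^2_{loc}(Y)$ to a holomorphic field $W$ with
$$
\int_Y\max(1,|w|)^{-2}|W|^2\le1 .
$$
By Hartogs' theorem, $W$ lifts to an entire vector field on $\C^2$. The mean value inequality on the ball with centre $w$ and radius $|w|/2$ gives $|W(w)|\le C/|w|$ for large $|w|$. Hence $W=0$.

\emph{On the necks.} For compactly supported functions $u$ on $\C^2$, Hardy's inequality and an integration by parts give
$$
\int|z|^{-2}|u|^2\le\int|\nabla u|^2=4\sum_k\int|\del u/\del\bar z_k|^2 .
$$
Apply this to the components of $\gamma V_n$, where $\gamma=\beta(2|z|)-\beta(|z|/\ep_n)$. On the support of $\gamma$ the metric is uniformly equivalent to the Euclidean one, and $|d\gamma|\le C/\rho$. Thus
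$$
\int_{\Om_{1/2}\setminus\Om_{2\ep_n}}\rho^{-2}|V_n|^2\le C\int_X|\delb V_n|^2+C\int_{\operatorname{supp}d\gamma}\rho^{-2}|V_n|^2 .
$$
The support of $d\gamma$ lies in the closure of the first two regions, so the right-hand side tends to zero. This is a contradiction.
\end{proof}

\begin{lemma}\label{hole}
There is $\delta\in(0,1)$ such that $\|f\|\le C\|\LL f\|_0$ for every normalized $f\in C^{4,\alpha}(X)$.
\end{lemma}

\begin{proof}
Until $\delta$ is chosen, only the constants written $C_\delta$ may depend on it. Put
$$
N=\|\LL f\|_0,\qquad e(f)=|\cD f|^2+\rho^{-2}|df|^2,\qquad I(r)=\int_{\Om_r}e(f).
$$
We have $|df|\le C\rho^{\delta-1}\|f\|$ and $|\LL f|\le\rho^{\delta-4}N$. Integrating these bounds gives, for $\ep\le r\le1$,
\begin{equation}\label{osc}
\osc_{\Om_r}f\le C_\delta r^\delta\|f\|,\qquad \int_{\Om_r}|\LL f|\le C_\delta r^\delta N .
\end{equation}
The same estimates hold on all of $X$ with $r=1$. By Lemma~\ref{hardy}, for any point $x_0$,
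\begin{equation}\label{global}
\int_Xe(f)\le C\int_X|\cD f|^2=C\int_X\big(f-f(x_0)\big)\,\LL f\le C_\delta N\|f\| .
\end{equation}

Now let $\ep\le r\le1/2$. Let $\bar f$ be the mean of $f$ on the annulus $\cA=\Om_{2r}\setminus\Om_r$, and set
$$
u=\beta(|z|/r)\,(f-\bar f).
$$
This function is invariant and vanishes on $U$, so it is normalized. On $\Om_r$ we have $du=df$. On $\cA$ we have
$$
|\cD u|\le C\big(|\cD f|+r^{-1}|df|+r^{-2}|f-\bar f|\big),
$$
so Poincar\'e's inequality on $\cA$ gives $\int_\cA|\cD u|^2\le C\int_\cA e(f)$. Therefore
$$
\int_X|\cD u|^2=\int_Xu\,\LL f+\Rea\int_\cA\langle\cD u-\cD f,\cD u\rangle
\le C_\delta r^{2\delta}N\|f\|+C\int_\cA e(f),
$$
where we used \eqref{osc} on $\Om_{2r}$. Lemma~\ref{hardy}, applied to $u$, yields
$$
I(r)\le\int_Xe(u)\le C_0\big(I(2r)-I(r)\big)+C_\delta r^{2\delta}N\|f\|,
$$
with $C_0$ independent of $\delta$. We fill the hole by adding $C_0I(r)$ to both sides:
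\begin{equation}\label{fill}
I(r)\le\theta I(2r)+C_\delta r^{2\delta}N\|f\|,\qquad \theta=\frac{C_0}{1+C_0}<1 .
\end{equation}
Fix $\delta\in(0,1)$ such that $4^\delta\theta<1$, and let $m=\sup_{\ep\le r\le1}r^{-2\delta}I(r)$, which is finite. Using \eqref{fill} for $r\le1/2$ and \eqref{global} for $r\ge1/2$, we get $m\le4^\delta\theta m+CN\|f\|$. Hence $m\le CN\|f\|$.

If $\rho(x)$ is small, then $\B_x\subset\Om_{C\rho(x)}$ and we use the bound on $m$. Otherwise we use \eqref{global}. In both cases
$$
\int_{\B_x}\rho^{-2}|df|^2\le C\rho(x)^{2\delta}N\|f\| .
$$
By scale invariance, the left-hand side is comparable to the squared $L^2$ norm of $df$ in the coordinates of $\B_x$. In these coordinates $\rho(x)^4\LL$ is uniformly elliptic, its coefficients are bounded in every $C^k$, and it annihilates constants. Apply the interior Schauder estimate and Poincar\'e's inequality to $f$ minus its mean on $\B_x$. This gives
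$$
\|df\|_{C^{3,\alpha}(\frac12\B_x)}\le C\rho(x)^\delta\big(N+\sqrt{N\|f\|}\big).
$$
Taking the supremum over $x$, we find $\|f\|\le C(N+\sqrt{N\|f\|})$, and so $\|f\|\le CN$.
\end{proof}

We keep this value of $\delta$.

\begin{prop}\label{inverse}
For every real invariant $\phi\in C^{0,\alpha}(X)$ there is a unique pair $G\phi=(f,h)$, with $f\in C^{4,\alpha}(X)$ normalized and $h\in\cH$, such that $\LL f+\tilde h=\phi$. It satisfies $\|f\|+|h|\le C\|\phi\|_0$.
\end{prop}

\begin{proof}
The operator $\LL$ annihilates every $\tilde h$, and it is injective on normalized functions by Lemma~\ref{hardy}. So its kernel on invariant functions is $\{\tilde h:h\in\cH\}$. The Fredholm alternative on the compact manifold $X$ gives existence and uniqueness, and $\tilde h$ is the $L^2$ projection of $\phi$ onto the kernel. Since $\int_X\rho^{\delta-4}\le C$,
$$
C^{-1}|h|^2\le\int_Uh^2\le\int_X\tilde h^2=\int_X\tilde h\,\phi\le C|h|\,\|\phi\|_0 .
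$$
Thus $|h|\le C\|\phi\|_0$, and $\|\LL f\|_0\le\|\phi\|_0+C|h|\le C\|\phi\|_0$. Lemma~\ref{hole} bounds $\|f\|$.
\end{proof}

\subsection{Extremal metrics on the resolution}

\begin{proof}[Proof of Theorem~\ref{glue}]
Let $f$ be real and invariant, and let $h\in\cH$. The function $\xi_hf=\langle d\tilde h,df\rangle$ is real, and the $(1,0)$-gradient of $\tilde h+\xi_hf$ for the metric $\om_\ep+\ddb f$ is $\xi_h$. So this metric is extremal, with extremal field $\xi_{s_0+h}$, provided that
\begin{equation}\label{extremal}
s(\om_\ep+\ddb f)=\tilde s_0+\tilde h+\xi_{s_0+h}f .
\end{equation}
By \eqref{lin} and the identity $s(\om_\ep)=\tilde s_0+\cE$, this equation is
$$
\LL f+\tilde h=\cE+\Psi(f,h),\qquad \Psi(f,h):=\langle d\cE,df\rangle+Q(f)-\xi_hf .
$$
We therefore look for a fixed point of the map $(f,h)\mapsto G(\cE+\Psi(f,h))$. We work in the Banach space of pairs with $f$ normalized, with the norm $\|f\|+|h|$.

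On $\B_x$, write $\rho$ for $\rho(x)$ and put $\hat f=\rho^{-2}(f-f(x))$. Then
$$
s(\om_\ep+\ddb f)=\rho^{-2}s(\rho^{-2}\om_\ep+\ddb\hat f),\qquad
\|\hat f\|_{C^{4,\alpha}(\B_x)}\le C\rho^{\delta-2}\|f\|\le C\ep^{\delta-2}\|f\| .
$$
Suppose that $\ep^{\delta-2}\|f\|$ and $\ep^{\delta-2}\|f'\|$ are small. By bounded geometry, the corresponding forms are positive, and Taylor's formula in the charts gives the first of the following estimates. The other two follow directly from the definition of the norms.
\begin{align*}
\|Q(f)-Q(f')\|_0&\le C\ep^{\delta-2}\big(\|f\|+\|f'\|\big)\|f-f'\|,\\
\|\langle d\cE,df\rangle\|_0&\le C\ep^{\delta-2}\|\cE\|_1\|f\|,\\
\|\xi_hf\|_0&\le C|h|\,\|f\| .
\end{align*}
By \eqref{error} and Proposition~\ref{inverse}, the norm of $G\cE$ is at most $R/2$, where $R=K\ep^{2-2\delta/3}$ and $K$ is a fixed constant. On the closed ball of radius $R$ about the origin, $G\Psi$ has Lipschitz constant at most
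$$
C\ep^{\delta-2}R=CK\ep^{\delta/3},
$$
which tends to zero with $\ep$. Also $\Psi(0,0)=0$. So for small $\ep$ our map is a contraction of this ball, and it has a fixed point $(f,h)$.

The function $f$ is smooth by elliptic regularity applied to \eqref{extremal}. Hence $\om_\ep+\ddb f$ is an extremal metric in the class $\pi^*[\om]+\ep^2\Xi$. Finally $|h|\le R\to0$, so $\xi_{s_0+h}\ne0$ for small $\ep$ if $s_0$ is non-constant.
\end{proof}

\section{Extremal metrics on ruled orbisurfaces}\label{secorb}

In this section $L$ and $\cP$ are as in Theorem~\ref{B}, and $X=Bl(\check M,\cP)$. Let $\overline\Sigma$ be the orbifold obtained from $\Sigma$ by giving $A_j$ the order $q_j$. Its Euler characteristic is $\chio$.

\subsection{Construction of the orbifold}
We obtain the orbifold by contracting curves in $X$, so that its resolution is known from the start. The local computation is that of \cite{rs}; see \cite{ful} for the toric dictionary.

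Fix $j$ and drop it from the notation. Let $x$ be a coordinate centred at $A$. Let $y$ be a linear fibre coordinate on $\check M\setminus S_0$, which is the total space of $L^{-1}$ with zero section $S_\infty$. In the fan of $\C\times\C\P^1$, the curves $S_0$, $\{x=0\}$ and $S_\infty$ correspond to the rays $\nu_0=(0,-1)$, $\nu_1=(1,0)$ and $(0,1)$.

All the blow-ups take place at fixed points of the torus, so they subdivide this fan. The rays of the chain satisfy $\nu_{i+1}=e_i\nu_i-\nu_{i-1}$ for $1\le i\le k$. By the continued fraction of $q/p$, the ray of the $(-1)$-curve $Z$ is $\nu_{k+1}=(q,p)$.

Erase all the rays except $(0,\pm1)$ and $(q,p)$. This contracts the two strings of curves $E_i$. The remaining rays generate a sublattice of index $q$, and the resulting toric surface is
$$
(\C\times\C\P^1)/\Z_q,\qquad \zeta\cdot(u,v)=(\zeta u,\zeta^{-p}v),\qquad x=u^q,\quad y=u^pv .
$$
As $p$ and $q$ are coprime, its only singularities are the isolated cyclic quotient points $(0,0)$ and $(0,\infty)$.

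Doing this over each $A_j$ gives a map $\pi:X\to M$ onto an orbifold ruled over $\overline\Sigma$. It is the minimal resolution of $M$, because $E_i^2\le-2$. The complement of $S_0$ in $M$ is an orbifold line bundle $\cN\to\overline\Sigma$, with fibre coordinate $v$. A meromorphic section of $L^{-1}$ which is regular and non-zero at $A_j$ has a pole of order $p_j$ in $u$ when viewed as a section of $\cN$. Hence
$$
\deg\cN=-\deg L-\sum_j\frac{p_j}{q_j}=-d .
$$

\subsection{The orbifold metric}
We use Calabi's ansatz \cite{cal,tf}, in the momentum form of \cite{hs}.

\begin{prop}\label{calabi}
If \eqref{range} holds, then $M$ has an extremal orbifold metric $\om$ of non-constant scalar curvature for which a general fibre has area $2\pi(b-a)$ and $S_0$ has area $2\pi db$.
\end{prop}

\begin{proof}
Since $\chio<0$, the uniformization theorem gives an orbifold metric $\sigma$ on $\overline\Sigma$ of area $2\pi d$ with $\Ric(\sigma)=\kappa\sigma$, where $\kappa=\chio/d<0$. Since $\deg\cN=-d$, there is a Hermitian metric on $\cN$ such that the function $t=\log|\cdot|^2$ satisfies $\ddb t=\sigma$ away from the zero section. Put
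$$
\lambda(\tau)=(\tau-a)(b-\tau),\qquad
c=\frac{a+b-\kappa(b-a)/2}{a^2+4ab+b^2}>0,\qquad
P(\tau)=\frac{\tau\lambda-c\lambda^2}{b-a},
$$
and let $\Theta=P/\tau$. The maximum of $\lambda/\tau$ on $[a,b]$ is $(\sqrt b-\sqrt a)^2$. So \eqref{range} says precisely that $\Theta>0$ on $(a,b)$. Moreover $\Theta(a)=\Theta(b)=0$ and $\Theta'(a)=1=-\Theta'(b)$.

Let $\tau:\R\to(a,b)$ solve $d\tau/dt=\Theta(\tau)$, and set
$$
\om=\tau\sigma+\Theta(\tau)\,i\del t\wedge\delb t .
$$
This form is positive, and it is closed because it equals $\ddb F(t)$ with $F'=\tau$. By the boundary conditions on $\Theta$, the function $\tau$ is smooth in $e^t$ near $S_\infty$ and smooth in $e^{-t}$ near $S_0$, with non-zero first derivative in each case. So $\om$ extends to an orbifold K\"ahler metric on $M$, and it has the stated areas.

The gradient $\nabla^{1,0}\tau=v\del_v$ is holomorphic. From $\om^2=2P(\tau)\,\sigma\wedge i\,dv\wedge d\bar v/|v|^2$ we get
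$$
\Ric(\om)=\kappa\sigma-\ddb\log P
=\Big(\kappa-\frac{P'}\tau\Big)\sigma-\Big(\frac{P'}{\tau}\Big)'\Theta\,i\del t\wedge\delb t .
$$
Taking the trace gives
$$
s(\om)=\frac{\kappa-P''(\tau)}{\tau}.
$$
The polynomial $P$ has degree four, and the choice of $c$ gives $P''(0)=\kappa$. Thus $s(\om)$ is an affine function of $\tau$, with slope $12c/(b-a)\neq0$.
\end{proof}

\subsection{The K\"ahler classes}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Theorem~\ref{glue} to the metric of Proposition~\ref{calabi}. We obtain extremal metrics of non-constant scalar curvature on $X$ in the classes $\pi^*[\om]+\ep^2\Xi$, and these give $E_i$ the area $\ep^2a_i$. The curve $\pi(Z_j)$ is the fibre $\C\P^1/\Z_{q_j}$, so $\pi^*[\om]\cdot Z_j=2\pi(b-a)/q_j$. Likewise $\pi^*[\om]\cdot S_0=2\pi db$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The integers $p_j$ and $q_j$ are coprime because $r$ and $q_j$ are. Since $n_j-p_j/q_j=r/q_j$,
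$$
d=-r\chi(\Sigma)+\sum_j\Big(r-n_j+\frac{p_j}{q_j}\Big)=-r\chio>0 .
$$
So Theorem~\ref{B} applies, for any $a<b$ satisfying \eqref{range}. The area of the exceptional divisor $Z_j$ tends to $2\pi(b-a)/q_j>0$.
\end{proof}

\section{Application to unstable parabolic structures}\label{secapp}

The parabolic slope of $S_\infty$ is $S_\infty^2-\sum_jp_j/q_j=-d$. So all the parabolic structures in Theorem~\ref{B} are unstable. The second theorem of \cite{tip} provides such structures on $\P(\cO\oplus L)$, under a restriction on $\deg L$ when the genus is at least two. This restriction can be dropped.

\begin{cor}
Every ruled surface $\P(\cO\oplus L)$ has an unstable parabolic structure whose iterated blow-up carries extremal K\"ahler metrics of non-constant scalar curvature that are not small on every exceptional divisor.
\end{cor}

\begin{proof}
Replacing $L$ by $L^{-1}$ if necessary, we may assume that $\deg L\ge0$. Mark four points of $S_\infty$ with weight $1/3$. Then $\chio\le2-8/3<0$ and $d\ge4/3$, so Theorem~\ref{B} applies.
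\end{proof}

\end{document}
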